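\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pbb}{P^*_{\mathrm{bb}}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Sharp Error Probability Asymptotics of\\ Concatenated Codes for DNA Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study concatenated DNA storage codes in which $M$ molecules are chosen from an inner code of size $M^\alpha$, and the inner code is known only through a bound $p$ on its error probability. Ling and Scarlett found the optimal error exponent when $p\to0$, which determines the error probability up to a factor $e^{o(M)}$. We remove the assumption $p\to0$ and find the exact exponent for every $p$ and every rate. Wherever this exponent is positive, we determine the optimal error probability up to a \emph{constant} factor if $\alpha\ge2$, and up to a factor $\exp(O(M^{2-\alpha}))$ if $1<\alpha<2$. When $p=o(1/M)$, we determine it up to a factor $1+o(1)$ for every $\alpha>1$, unless the number of messages is within a constant factor of one of certain explicit thresholds. It follows that for good inner codes, index-based coding attains the optimal exponent but loses a factor $\exp(\Omega(M/\log M))$ in error probability.
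\end{abstract}

\section{Introduction}

The capacity of DNA storage has been studied under many models; see \cite{survey} for a survey and \cite{LiuRaviv} for recent progress. Less is known about the error probability at rates below capacity. Weinberger and Merhav \cite{WM} gave an achievable exponent for memoryless sequencing channels, and identified an outage in the sampling step as the main source of error. Weinberger \cite{W} gave achievable exponents for concatenated codes, which apply to arbitrary sequencing channels.

The closest work to ours is that of Ling and Scarlett \cite{LS}. They found the exact exponent of concatenated codes whose inner error probability $p$ tends to zero, and showed that index-based codes attain it. Later work has treated a variable number of reads \cite{LWS}, again with $p\to0$, and short molecules \cite{TWG}. Non-vanishing inner error probabilities appear in studies of capacity \cite{He} and of the average number of reads \cite{Dupraz}, but we know of no exact error exponent in that case.

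In this paper, we strengthen the main theorem of \cite{LS} in two ways. First, we allow any $p$, which is natural because molecules are short. Second, we characterize the error probability itself, in the spirit of the pre-factor results for memoryless channels \cite{AW}. Both changes reveal new behavior. For constant $p$, a second error event dominates at low rates. For small $p$, the logarithm of the error probability has a term of order $M/\log M$ that index-based codes do not attain.

As in \cite{W,LS}, our results concern concatenated codes only, and general codes can achieve higher rates \cite{WM}. We do not address decoding complexity, nor the worst-case error models of coding theory \cite{Lenz}.

\section{Model and Definitions}

\subsection{The DNA Storage Model}

We use the model of \cite{W,LS}. A message $m$, uniform on $\{1,\dots,J\}$, is stored as a multiset $A_m$ of $M$ molecules of length $L$. We think of $A_m$ as $M$ \emph{slots}, each holding one molecule. There are $N$ independent \emph{reads}, each of which picks a uniformly random slot and passes its molecule through a sequencing channel. From the outputs, the decoder computes an estimate $\hat m$, and we write $P_e=\PP(\hat m\ne m)$.

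\subsection{Black-Box Concatenated Codes}

In a concatenated code, all molecules come from an inner codebook, which we identify with $[Q]=\{1,\dots,Q\}$. An inner decoder maps each read to $[Q]$, and $\hat m$ depends only on these $N$ values. Sequencing followed by inner decoding is thus a transition matrix $W$ on $[Q]$. The outer code is \emph{index-based} if $[Q]$ splits into $M$ equal groups such that each $A_m$ has one molecule from each group.

Following \cite{LS}, let $P_e^*(M)$ be the smallest error probability of a concatenated code for the given sequencing channel. The next definition captures the best guarantee that is possible when the inner code is a black box.

\begin{dfn}
For $p\in[0,1]$, let $\Pbb(M,p)=\min\max_W P_e$. The minimum is over outer codebooks (multisets allowed) and outer decoders, and the maximum is over all $W$ with $W(x|x)\ge1-p$ for every $x$.
\end{dfn}

A decoder can simulate noise. Hence, if the sequencing channel has an inner code of size $Q$ with maximal error probability at most $p$, then
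\begin{equation}\label{eq:sandwich}
\Pbb(M,0)\le P_e^*(M)\le \Pbb(M,p).
\end{equation}

\subsection{Scaling of Parameters}

As in \cite{LS}, we let $M\to\infty$ with $L=\beta\log M$ and
\begin{equation}
N=cM,\qquad Q=M^\alpha,\qquad J=(Q/M)^{R_0M}.
\end{equation}
Here $c>0$, $R_0\in(0,1)$ and $\alpha=\beta R_{\rm in}>1$ are constants, and $R_{\rm in}$ is the inner rate. We ignore rounding, which only affects constants. Logarithms are natural, $(n)_k=n(n-1)\cdots(n-k+1)$, and $\asymp$ denotes equality up to constant factors. We also set
\begin{equation}
\eps_M=\frac1{\log(Q/M)}=\frac1{(\alpha-1)\log M},\qquad \Delta=\frac{M^2}{Q}=M^{2-\alpha}.
\end{equation}
Table~\ref{tbl} summarizes the results.

\begin{table}[h]
\centering
\caption{Accuracy to which the logarithm of the optimal error probability is determined.}\label{tbl}
\begin{tabular}{|c|c|c|c|}\hline
Result & Inner error probability & Error term & Notes\\\hline\hline
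\cite{LS} & $p=o(1)$ & $o(M)$ & $\alpha>1$\\\hline
Theorem \ref{thm:main} & any $p<1/2$ & $O(1)$ & $\alpha\ge2$\\\hline
Theorem \ref{thm:main} & any $p<1/2$ & $O(M^{2-\alpha})$ & $1<\alpha<2$\\\hline
Theorem \ref{thm:stair}(i) & $p=O(1/M)$ & $O(1)$ & $\alpha>1$\\\hline
Theorem \ref{thm:stair}(ii) & $p=o(1/M)$ & $o(1)$ & $\alpha>1$, $J$ away from thresholds\\\hline
\end{tabular}
\end{table}

\subsection{Statement of First Main Result}

The result involves two exponents. The first is
\begin{equation}
b(p)=cD\big(\tfrac12\big\|p\big)=-\frac c2\log\big(4p(1-p)\big),
\end{equation}
where $D$ is the binary divergence and $b(0)=\infty$. The second is the value of a saddle point. Given $\eps\ge0$ and unknowns $\theta,u>0$ and $\delta,z\in(0,1)$, define
\begin{gather}
\mu=(1-p)u,\qquad \lambda=puz^{-\theta\eps},\qquad \gamma=-\log(1-\delta)-\delta,\\
\phi(0)=0,\qquad \phi(j)=1+\eps\log\frac{1-z^j}{1-\delta}\quad(j\ge1),\qquad g(j)=\frac{e^{-\theta\phi(j)}\mu^j}{S\,j!}\quad(j\ge0),
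\end{gather}
where $S$ normalizes $g$ to a probability distribution. We set
\begin{equation}\label{eq:E}
E(\eps,p)=c+c\log\frac uc-\lambda-\log S-\theta(R_0+\eps\gamma),
\end{equation}
evaluated where the partial derivatives in $\delta,u,\theta,z$ vanish. These four conditions read
\begin{align}
1-g(0)&=\delta,\label{eq:s1}\\
\textstyle\sum_j jg(j)+\lambda&=c,\label{eq:s2}\\
\textstyle\sum_j g(j)\phi(j)+\eps\lambda\log z&=R_0+\eps\gamma,\label{eq:s3}\\
\textstyle\sum_{j\ge1} jg(j)\,z^j/(1-z^j)&=\lambda.\label{eq:s4}
\end{align}
For $p=0$ we take $z=\lambda=0$ and $0\log0=0$. Theorem~\ref{thm:E} below specifies the solution that we use.

\begin{theorem}\label{thm:main}
Fix $c>0$, $\alpha>1$, $p_0\in(0,\frac12)$ and $0<R_0<1-e^{-c(1-p_0)}$. Then, uniformly over $p\in[0,p_0]$,
\begin{equation}\label{eq:main}
\log\Pbb(M,p)=-M\min\{E(\eps_M,p),\,b(p)\}-\tfrac12\log M+O\big(1+M^{2-\alpha}\big).
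\end{equation}
In particular, if $\alpha\ge2$, then $\Pbb(M,p)\asymp M^{-1/2}e^{-M\min\{E(\eps_M,p),b(p)\}}$. For fixed $p$ with $p\ge\frac12$ or $R_0\ge1-e^{-c(1-p)}$, the error exponent is zero.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\subsection{Characterizing $E(\eps,p)$}

Let $H_2$ be the binary entropy function, and let $\psi(x)=x+(1-x)\log(1-x)$, which is positive on $(0,1)$.

\begin{theorem}\label{thm:E}
Let $(R_0,p)$ range over a compact subset of $\{0\le p<1,\ 0<R_0<1-e^{-c(1-p)}\}$.
\begin{itemize}
\item[(i)] At $\eps=0$, equations \eqref{eq:s1}--\eqref{eq:s4} have a unique solution. It satisfies
\begin{equation}\label{eq:mu}
\frac{R_0\mu}{1-e^{-\mu}}+\frac{p\mu}{1-p}=c,\qquad \theta=\log\frac{(1-R_0)(e^\mu-1)}{R_0}>0,
\end{equation}
and $E(0,p)$ equals
\begin{equation}\label{eq:fp}
f_p(c,R_0)=c+c\log\frac{\mu}{c(1-p)}-\frac{p\mu}{1-p}-H_2(R_0)-R_0\log(e^\mu-1).
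\end{equation}
\item[(ii)] For some $\eps_0>0$, this solution extends to $\eps\in[0,\eps_0]$, continuously in $(\eps,R_0,p)$. The resulting $E$ is continuous, is Lipschitz in $R_0$, and satisfies
\begin{equation}\label{eq:expand}
E(\eps,p)=f_p(c,R_0)+\eps\theta\Big(\psi(R_0)+\lambda\log z+\sum_{j\ge1}g(j)\log(1-z^j)\Big)+O(\eps^2),
\end{equation}
where $\theta,\lambda,z,g$ are taken at $\eps=0$.
\item[(iii)] We have $E(\eps,0)=f_0(c,\delta)$, where $\delta+\eps\psi(\delta)=R_0$.
\item[(iv)] If $0<p<\frac12$ and $R_0\ge1-e^{-c/2}$, then $f_p(c,R_0)<b(p)$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:E}.

\subsection{Comparison with Existing Work}

For $R_0<1-e^{-c}$ and an achievable inner rate, the main theorem of \cite{LS} states that $\log P_e^*(M)=-Mf(c,R_0)+o(M)$. Here $f(c,R_0)=-c\log r-H_2(R_0)+rH_2(R_0/r)$, and $r$ solves $1-e^{-c/r}=R_0/r$. Substituting $\mu=c/r$ shows that $f=f_0$. Thus their formula follows from \eqref{eq:sandwich} and \eqref{eq:main} on taking $p=o(1)$ and keeping the leading term.

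For constant $p\in(0,\frac12)$, the exact exponent is $\min\{f_p(c,R_0),b(p)\}$, and both terms matter. The first is the smaller one at high rates, by Theorem~\ref{thm:E}(iv). The second is the smaller one at low rates, because $f_p(c,R_0)\to c\log\frac1p>b(p)$ as $R_0\to0$.

The second term of \eqref{eq:expand} contributes to $\log\Pbb$ at order $M/\log M$. Within it, $\psi(R_0)$ is the gain from using general sets in place of indices. It is a sampled analog of the roughly $M$ nats of redundancy that indexing is known to cost \cite{Lenz}. The other two summands are negative, and measure the cost of not knowing which received molecules are genuine.

\subsection{Discussion of the Proof of Theorem \ref{thm:main}}

The analysis in \cite{LS} tracks the number of distinct molecules sampled. We also track how often each molecule is read. Our decoder acts as though a molecule read $j$ times were spurious with probability $z^j$. Each corrupted read then costs the true codeword at most a factor $z$, however the corrupted reads are distributed.

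For the converse, we construct a random inner channel under which this score is essentially the true likelihood ratio. The comparison with a reference output measure is in the style of \cite{PPV}.

The exponent $b(p)$ arises when the errors imitate another codeword. This is the symmetrization phenomenon of arbitrarily varying channels. From that theory we also borrow the use of doubly exponential concentration to find one codebook that works for all channels \cite{CN}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}

Throughout, $M$ is large and $\eps=\eps_M$. The symbol $C$ denotes a positive constant that depends only on $(c,\alpha,R_0,p_0)$ and may change between occurrences. For fixed $M$, both $\Pbb$ and $E=E(\eps,p)$ are continuous in $p$, so we may assume $p>0$. By Theorem~\ref{thm:E} and compactness, the quantities $\theta,u,\delta,1-\delta,1-z$ are bounded above and away from zero. In particular, $\phi(j)=1+O(\eps)$ for $j\ge1$, and \eqref{eq:s4} gives $\lambda\asymp z$.

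Every admissible $W$ has the form $(1-p)\mathrm{Id}+pV$ for a transition matrix $V$. Accordingly, each read is \emph{clean} with probability $1-p$, and is otherwise \emph{corrupted} by passing through $V$. Let $T$ be the number of corrupted reads, $Y_i$ the number of clean reads of slot $i$, and $K=|\{i:Y_i>0\}|$. Their joint law depends on neither the codeword nor $V$. Define
\begin{align}
Z&=\sum_{i=1}^M\phi(Y_i)+\eps T\log z-M(R_0+\eps\gamma),\\
\imath&=\log J+\frac Z\eps=\sum_{i:Y_i>0}\log\frac{Q(1-z^{Y_i})}{M(1-\delta)}+T\log z-M\gamma.\label{eq:i}
\end{align}
When $\sum_iy_i+t=N$, the multinomial formula and Stirling's formula give
\begin{equation}\label{eq:tilt}
\PP(Y=y,T=t)=\frac{N!}{(uM)^N}\,\frac{(puM)^t}{t!}\prod_i\frac{\mu^{y_i}}{y_i!}
\asymp\sqrt M\,e^{-ME+\theta Z}\,\Poi_{\lambda M}(t)\prod_ig(y_i),
\end{equation}
where $\Poi_a$ is the Poisson mass function with mean $a$. Stirling's formula also gives, uniformly for $q$ in compact subsets of $(0,\frac12)$,
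\begin{equation}\label{eq:bin}
\PP(\Bin(N,q)\ge N/2)\asymp M^{-1/2}e^{-Mb(q)}.
\end{equation}
To use this when $p$ is small, fix $p_*\in(0,p_0]$ such that $b(p_*)\ge E+1$ for all $p\le p_0$, and let $\bar p=\max\{p,p_*\}$. Then $\min\{E,b(p)\}=\min\{E,b(\bar p)\}$.

We need two lemmas, the first of which is proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $Y_1,\dots,Y_M$ be i.i.d.\ with law $g$, and let $U=\sum_iY_i$ and $F=\sum_i\phi(Y_i)$. For every integer $n$ and real $t$, the event $\{U=n,\ F\in[t,t+2]\}$ has probability $O(1/M)$. If $n-\EE U$ and $t-\EE F$ are $O(\sqrt M)$, it has probability $\Omega(1/M)$. The same holds with $\eps=0$ or $p=0$.
\end{lemma}

For a multiset $A$, let $s(A)$ be the number of slots whose molecule occurs more than once.

\begin{lemma}\label{lem:rep}
Let $s=s(A)\ge1$. Choose a uniformly random set of $k\ge R_0M/2$ slots, and let $k-r$ be the number of distinct molecules in it. Then $\PP(r<s/C)\le C/s$.
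\end{lemma}
\begin{proof}
There are at least $s/3$ disjoint pairs of slots holding equal molecules. Let $X\le r$ count the pairs that are fully chosen. Then $\EE X\ge s/C$. Since $(k)_4/(M)_4\le((k)_2/(M)_2)^2$, we have $\operatorname{Var}X\le\EE X$, and Chebyshev's inequality applies.
\end{proof}

\subsection{Converse Bound}

\subsubsection{The exponent $b(p)$}
Let $U_m$ be the law of the molecule in a random slot of $A_m$. Draw $m'$ uniformly, and let every row of $V$ equal $U_{m'}$. The output law is then $L_{m,m'}=((1-p)U_m+pU_{m'})^{\otimes N}$.

Both $L_{m,m'}$ and $L_{m',m}$ are mixtures of the same $2^N$ product measures. A product with $t$ factors $U_{m'}$ has weights $p^t(1-p)^{N-t}$ and $(1-p)^tp^{N-t}$, respectively. For $p\le\frac12$ and $m\ne m'$, the two conditional error probabilities therefore sum to at least $\PP(T\ge N/2)$. Averaging over $(m,m')$ gives
\begin{equation}\label{eq:plant}
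\Pbb(M,p)\ge\tfrac14\PP(\Bin(N,p)\ge N/2).
\end{equation}
If $b(p)\le E$, then $p\ge p_*$, and \eqref{eq:bin} gives the required lower bound.

\subsubsection{An unfavorable inner channel}
We turn to the exponent $E$. We first consider a code with $J'\ge Je^{C_1\Delta}$ codewords, where $C_1$ is a large constant.

Set $\rho=\theta\eps$, $\kappa=e^{-\theta}(1-\delta)^\rho/S$ and $w_l=\mu z^{l+1}$. Independently for each $l\ge0$, create a Poisson number of \emph{atoms} of weight $w_l$, with mean $\kappa M\binom{l+\rho}{l}e^{w_l}$. Give each atom an independent uniform label in $[Q]$. The total weight $\Sigma$ is almost surely positive and finite. Let $V$ ignore its input and output the label of an atom chosen with probability proportional to its weight. It suffices to lower bound the error probability averaged over this $V$.

We compare with an auxiliary experiment $\GG$, in which the message and the atoms have the same law as above. Under $\GG$, the $Y_i$ are i.i.d.\ with law $g$, and each atom of weight $w$ independently produces $\Poi_w$ corrupted reads. If there are $N$ reads in total, the decoder receives them in a uniformly random order. Given the message, the atoms and $(Y,T)$ with $\sum_iY_i+T=N$, the true and auxiliary experiments coincide.

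Under $\GG$, the numbers of atoms read exactly $j$ times ($j\ge1$) are independent Poisson variables with means
\begin{equation}\label{eq:intensity}
\kappa M\sum_{l\ge0}\binom{l+\rho}{l}\frac{w_l^j}{j!}=\kappa M\frac{(\mu z)^j}{j!}(1-z^j)^{-1-\rho}=Mg(j)\frac{z^j}{1-z^j}.
\end{equation}
Hence $T$ has mean $\lambda M$ by \eqref{eq:s4}, and variance $M\sum_jj^2g(j)z^j/(1-z^j)\le C\lambda M$.

\subsubsection{A typical event}
Let $K-r$ be the number of distinct molecules in the slots with $Y_i>0$. Let $a=2/(\alpha-1)$, let $C_0$ be a large constant, and let $\mathcal E$ be the event that:
\begin{itemize}
\item[(i)] $(T-\lambda M)^2\le C_0\lambda M$;
\item[(ii)] $\sum_iY_i+T=N$ and $Z\in[-a-2,-a]$;
\item[(iii)] no corrupted read lies in $A_m$;
\item[(iv)] $s(A_m)\le C_0(r+1)$.
\end{itemize}
Condition (i) has probability at least $\frac12$ by Chebyshev's inequality. Given such a $T$, condition (ii) prescribes a value for $U$ and a window for $F$. These are within $O(\sqrt M)$ of the means, by \eqref{eq:s2}, \eqref{eq:s3} and $\sqrt\lambda\log z=O(1)$. Thus (ii) has probability $\Omega(1/M)$ by Lemma~\ref{lem:local}, and it forces $K=(R_0+o(1))M$.

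Given (i) and (ii), at most $N$ atoms are read, so (iii) has probability at least $(1-M/Q)^N\ge e^{-2c\Delta}$. Independently of the labels, the slots with $Y_i>0$ form a uniformly random set of size $K$, so (iv) has probability at least $\frac12$ by Lemma~\ref{lem:rep}. Altogether,
\begin{equation}\label{eq:GE}
\GG(\mathcal E)\ge e^{-2c\Delta}/(CM).
\end{equation}

\subsubsection{Decoding usually fails on $\mathcal E$}
For $x\in[Q]$ and $j\ge1$, let $\xi(x,j)$ be the total number of slots and atoms that carry molecule $x$ and are read exactly $j$ times. Put $k_x=\sum_j\xi(x,j)$. The estimate $\hat m$ is a randomized function of $\xi$. Let $\nu$ be the law under which the $\xi(x,j)$ are independent Poisson variables with means $\frac MQ\frac{g(j)}{1-z^j}$.

Fix $m$, and let $a_x$ be the multiplicity of $x$ in $A_m$. Under (iii), the slots produce exactly the part of $\xi$ with $x\in A_m$, and the atoms produce the rest. By \eqref{eq:intensity}, these two parts have probabilities
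\begin{equation*}
g(0)^{M-K}\prod_{x:a_x>0}(a_x)_{k_x}\prod_j\frac{g(j)^{\xi(x,j)}}{\xi(x,j)!}
\quad\text{and}\quad
e^{-M\sum_j\frac{g(j)z^j}{1-z^j}}\prod_{x:a_x=0}\prod_j\frac{\big(\frac MQ\frac{g(j)z^j}{1-z^j}\big)^{\xi(x,j)}}{\xi(x,j)!},
\end{equation*}
where $j$ runs over the positive integers. We divide their product by $\nu(\xi)$ and use \eqref{eq:s1} and \eqref{eq:i}. For every $\xi$ compatible with $m$ and $\mathcal E$, this gives
\begin{equation}
\frac{\GG(\xi,\mathcal E\mid m)}{\nu(\xi)}\le e^{\imath}\prod_{x:a_x>0}(a_x)_{k_x}\le e^{\imath}\,2^{s(A_m)}\prod_xk_x!\le\frac{2^{C_0}J}{M^2}\prod_{x\in[Q]}k_x!\,2^{C_0(k_x-1)^+}.
\end{equation}
The last step uses (ii), (iv) and $r\le\sum_x(k_x-1)^+$.

The final product does not depend on $m$. Under $\nu$, the $k_x$ are independent Poisson variables with mean $O(M/Q)$. Each factor therefore has mean $1+O(M^2/Q^2)$, and the product has mean at most $e^{C\Delta}$. Summing over $\xi$ and $m$ gives
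\begin{equation}\label{eq:correct}
\GG(\mathcal E,\hat m=m)\le\frac{CJe^{C\Delta}}{J'M^2}\le\tfrac12\GG(\mathcal E),
\end{equation}
where the second inequality follows from \eqref{eq:GE} when $C_1$ is large enough.

\subsubsection{Completing the converse proof}
Given the atoms, $T$ has law $\Poi_\Sigma$ under $\GG$. By \eqref{eq:tilt}, the density of the true experiment with respect to $\GG$ on $\mathcal E$ is of order $\sqrt Me^{-ME}\Poi_{\lambda M}(T)/\Poi_\Sigma(T)$. Using $\log x\le x-1$ and (i),
\begin{equation}
\frac{\Poi_{\lambda M}(T)}{\Poi_\Sigma(T)}\ge\frac{\Poi_{\lambda M}(T)}{\Poi_T(T)}\ge\exp\Big(-\frac{(T-\lambda M)^2}{\lambda M}\Big)\ge e^{-C_0}.
\end{equation}
Together with \eqref{eq:GE} and \eqref{eq:correct}, this yields
\begin{equation}\label{eq:conv}
\max_WP_e\ge M^{-1/2}e^{-ME-C(1+\Delta)}.
\end{equation}
All constants are locally uniform in $R_0$. For a code with $J$ codewords, we apply \eqref{eq:conv} with $R_0-C_1\eps\Delta/M$ in place of $R_0$. This changes $ME$ by $O(\Delta)$, and proves the lower bound in \eqref{eq:main}.

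The last claim of Theorem~\ref{thm:main} also follows. For $p\ge\frac12$, we have $\Pbb(M,p)\ge\Pbb(M,\frac12)\ge\frac18$ by \eqref{eq:plant}. For $p<\frac12$ and $R_0\ge1-e^{-c(1-p)}$, we apply \eqref{eq:conv} at a rate $R_0'<1-e^{-c(1-p)}$. As $R_0'$ approaches this threshold, $\mu\to c(1-p)$ and $f_p(c,R_0')\to0$.

\subsection{Achievability Bound}

All codewords will be $M$-element subsets of $[Q]$. For a large constant $C_2$, let
\begin{equation}
\tau=M^{-1/2}e^{-Mb(\bar p)},\qquad \Gamma=e^{C_2(1+\Delta)}\big(M^{-1/2}e^{-ME}+\tau\big).
\end{equation}
We need one code whose error probability is $O(\Gamma)$ for every $V$.

\subsubsection{Decoding rule}
Let $n_x$ be the number of reads decoded to $x$. The \emph{score} of a set $B$ is
\begin{equation}
\imath(B)=\sum_{x\in B:\,n_x>0}\log\frac{Q(1-z^{n_x})}{M(1-\delta)}+\sum_{x\notin B}n_x\log z-M\gamma.
\end{equation}
Let $d=(1-e^{-c/2}-R_0)/4$. We take $\eta=0$ if $d\le0$, and otherwise $\eta$ is a small positive constant chosen below. Call $B$ \emph{eligible} if at least one of the following holds:
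\begin{itemize}
\item at least $(\frac12+\eta)N$ reads lie in $B$;
\item at least $N/2$ reads lie in $B$, and they include at least $(R_0+2d)M$ distinct molecules.
\end{itemize}
The decoder outputs an eligible codeword of highest score, or an arbitrary codeword if none is eligible.

\subsubsection{Bounds for a random codeword}
In the next two lemmas, $V$ is arbitrary and the stored set $A$ is uniformly random.

\begin{lemma}\label{lem:score}
Let $B$ be an independent uniformly random $M$-set, and let $t_0=\eps\log(e^{1+\Delta}\sqrt M)$. Then
\begin{equation}
\PP(Z\le t_0)+J\,\PP\big(Z>t_0,\ \imath(B)\ge\imath(A)\big)\le\Gamma.
\end{equation}
\end{lemma}
\begin{proof}
If no corrupted read lies in $A$, then $\imath(A)=\imath$. Moving a read into $A$ increases the score, since $Q(1-z)\ge M$. Thus $\imath(A)\ge\imath$ always holds.

For $k\le M$, we use $M!\le e\sqrt M(M/e)^M$, $(Q)_k\ge Q^ke^{-\Delta}$, and $1/n!\le e^x/x^n$ with $n=M-k$ and $x=(1-\delta)M$. These give
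\begin{equation}
\frac{(M)_k}{(Q)_k}\le e^{1+\Delta}\sqrt M\Big(\frac{M(1-\delta)}{Q}\Big)^ke^{M\gamma}.
\end{equation}
The left side is the probability that $B$ contains a given $k$-set. Let $\mathcal R$ be the set of received molecules. Summing over the values $G$ of $B\cap\mathcal R$,
\begin{equation}
\EE_B\,e^{\imath(B)}\le e^{t_0/\eps}\sum_{G\subseteq\mathcal R}\ \prod_{x\in G}(1-z^{n_x})\prod_{x\in\mathcal R\setminus G}z^{n_x}=e^{t_0/\eps}.
\end{equation}
By Markov's inequality, the quantity in the lemma is at most $\EE\min\{1,e^{-(Z-t_0)/\eps}\}$.

By \eqref{eq:tilt} and Lemma~\ref{lem:local}, we have $\PP(Z\in[t,t+1])\le CM^{-1/2}e^{-ME+\theta t}$ for all $t$. Since $1/C\le\theta\le1/(2\eps)$, summing over $t\in t_0+\mathbb Z$ gives two geometric series, with total at most $CM^{-1/2}e^{-ME+\theta t_0}$. Finally, $t_0=O(1+\Delta)$.
\end{proof}

\begin{lemma}\label{lem:elig}
There are choices of $\eta$ and of a constant $\eta'>0$ such that the following hold.
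\begin{itemize}
\item[(i)] Given any value of $A$, the set $A$ is ineligible with probability $O(\tau)$.
\item[(ii)] Every fixed $M$-set is eligible with probability at most $\Gamma$.
\item[(iii)] Call an $M$-set \emph{heavy} (for $V$) if it is eligible with probability greater than $\Gamma e^{-\eta'M}$. If $d\le0$, no set is heavy. If $d>0$, any two heavy sets share more than $(R_0+d)M$ molecules.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $\PP(T>N/2)=O(\tau)$, and $A$ is eligible whenever $T\le(\frac12-\eta)N$. This settles the case $d\le0$. If $d>0$, then given any $T\le N/2$, the mean of $K$ is at least $(1-e^{-c/2})M=(R_0+4d)M$. McDiarmid's inequality gives $\PP(K<(R_0+2d)M\mid T)\le e^{-8d^2M/c}$. By the Chernoff bound, the remaining values of $T$ contribute at most $\exp(-ND(\frac12-\eta\|\bar p)-8d^2M/c)$. This is $O(\tau)$ for small $\eta$.

(ii) Fix $B$, and let $I=|A\cap B|$. Given $A$, the reads lie in $B$ independently, each with probability at most $\bar p+I/M$. Hence
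\begin{equation}\label{eq:elig}
\PP(B\text{ eligible}\mid A)\le C\tau e^{CI}.
\end{equation}
This follows from \eqref{eq:bin} when $I/M$ is below a small constant, and otherwise the right side exceeds $1$ for large $C$. Moreover, for $t\ge0$,
\begin{equation}\label{eq:mgf}
\EE e^{tI}=\sum_k\binom Mk(e^t-1)^k\frac{(M)_k}{(Q)_k}\le\exp(e^t\Delta).
\end{equation}
Thus $B$ is eligible with probability at most $C\tau e^{C\Delta}\le\Gamma$.

(iii) If $d\le0$, then $b(\bar p)-E$ is bounded below by a positive constant, by Theorem~\ref{thm:E}(iv), continuity and the choice of $p_*$. The claim then follows from the last bound.

Now let $d>0$ and $|B\cap B'|\le(R_0+d)M$. Say that a quantity is \emph{negligible} if it is at most $\tau e^{-\Omega(M)}$. We show that one of $B,B'$ is eligible with negligible probability. Let $v_A=\frac1M\sum_{x\in A}V(\cdot|x)$ be the law of a corrupted read, and let $v=\EE v_A$. Choose $\sigma>0$ with $2^c(4\sigma)^d\le e^{-b(p_*)-1}$, and then $\sigma'\in(0,\sigma)$ sufficiently small. Call $A$ \emph{regular} if
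\begin{equation*}
|A\cap B|,\ |A\cap B'|\le\sigma'M,\qquad v_A(G)\le v(G)+\sigma\ \text{ for }G\in\{B',B\setminus B'\}.
\end{equation*}
The first requirement fails with superexponentially small probability, by \eqref{eq:mgf} and $\Delta=o(M)$. The second fails with probability at most $2e^{-2\sigma^2M}$, by Hoeffding's inequality for sampling without replacement \cite{Hoeffding}. In view of \eqref{eq:elig}, irregular sets $A$ contribute at most $C\tau e^{(C\sigma'-2\sigma^2)M}$, which is negligible. For regular $A$ there are two cases.
\begin{itemize}
\item \underline{Case 1} ($v(B')\le1-2\sigma$): A read lies in $B'$ with probability at most $\sigma'+\bar p(1-\sigma)\le\bar p(1-\sigma/2)$. By \eqref{eq:bin}, $B'$ is eligible with negligible probability.
\item \underline{Case 2} ($v(B')>1-2\sigma$): A read lies in $B\setminus B'$ with probability at most $4\sigma$. If $B$ is eligible, then at least $(\frac12+\eta)N$ reads lie in $B$, or at least $dM$ reads lie in $B\setminus B'$. These events have probabilities at most $e^{-ND(\frac12+\eta\|\bar p+\sigma')}$ and $2^N(4\sigma)^{dM}$, and both are negligible.\qedhere
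\end{itemize}
\end{proof}

\subsubsection{Existence of good codebooks}
We first reduce to finitely many channels. Round every entry of $V$ up to a multiple of $1/(NQ)$, and renormalize the rows to obtain $V'$. Then $V\le(1+1/N)V'$ entrywise, so the error probability under $V$ is at most $e$ times that under $V'$. There are only $\exp(M^{O(1)})$ matrices $V'$.

We use the following Chernoff bound. If $X_1,X_2,\ldots\in[0,x_0]$ is a finite adapted sequence with conditional means $\bar X_i$, then
\begin{equation}\label{eq:chernoff}
\PP\Big(\sum_iX_i\ge3x,\ \sum_i\bar X_i\le x\Big)\le e^{-x/x_0}.
\end{equation}
This holds because $\exp(\sum_{i\le n}(X_i-(e-1)\bar X_i)/x_0)$ is a supermartingale.

Draw $A_1,\dots,A_{2J}$ independently and uniformly, and fix one of the rounded channels. Let $h(A,B)=0$ if $B$ is heavy, and otherwise let
\begin{equation}
h(A,B)=\PP\big(Z>t_0,\ B\text{ eligible},\ \imath(B)\ge\imath(A)\,\big|\,A\big).
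\end{equation}
The function $\bar h(B)=\EE_Ah(A,B)$ is at most $\Gamma e^{-\eta'M}$, and its mean is at most $\Gamma/J$ by Lemma~\ref{lem:score}. Applying \eqref{eq:chernoff} gives the following.
\begin{itemize}
\item[(a)] Except with probability $\exp(-2e^{\eta'M})$, we have $\sum_m\bar h(A_m)\le6\Gamma$.
\item[(b)] Let $X_m=\min\{1,\sum_{m'<m}h(A_m,A_{m'})\}$. Its conditional mean given $A_1,\dots,A_{m-1}$ is at most $\sum_{m'<m}\bar h(A_{m'})$. Hence, except with a further probability $e^{-12J\Gamma}$, we have $\sum_mX_m\le36J\Gamma$. The same holds for the variables $X'_m$ defined with $m'>m$.
\item[(c)] For each $M$-set $B$, except with probability $e^{-2J\Gamma}$, we have $\sum_m\PP(B\text{ eligible}\mid A=A_m)\le6J\Gamma$. This uses Lemma~\ref{lem:elig}(ii).
\end{itemize}
Since $J\Gamma=e^{\Omega(M\log M)}$, all of these failure probabilities are doubly exponentially small. Thus, with probability $1-o(1)$, properties (a)--(c) hold for all rounded channels and all $B$.

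If $d\le0$, we keep any $J$ of the codewords. If $d>0$, two random sets share more than $(R_0+d)M$ molecules with probability at most $2^M(M/Q)^{(R_0+d)M}=o(1/J)$. With probability $1-o(1)$ there are then at most $J$ such pairs, and we keep $J$ codewords containing no such pair. In both cases, Lemma~\ref{lem:elig}(iii) shows that each channel has at most one heavy codeword among those kept.

\subsubsection{Completing the achievability proof}
Fix a rounded channel, and let $m$ be the true message. An error requires one of four events: $Z\le t_0$; the set $A_m$ is ineligible; the heavy codeword is eligible; or $Z>t_0$ and another codeword is non-heavy, is eligible and scores at least $\imath(A_m)$.

The first two events have probability $O(\Gamma)$ by Lemmas~\ref{lem:score} and~\ref{lem:elig}. The fourth has probability at most $X_m+X'_m$. Averaging over the $J$ messages and using (b) and (c), we obtain $P_e=O(\Gamma)$. This proves Theorem~\ref{thm:main}.

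\section{Highly Reliable Inner Codes}

When $p$ is very small, we can remove the term $M^{2-\alpha}$ and also identify the constant. Let $K'$ be the number of distinct slots picked by the $N$ reads, and let $\pi(k)=\PP(K'\le k)$. This is the quantity denoted by $p(N,M,k)$ in \cite{LS}, where $P_e^*(M)$ is compared with $\pi(R_0M)$. The sharp threshold is instead given by the packing bound
\begin{equation}
J_k=\binom Qk\Big/\binom Mk=\frac{(Q)_k}{(M)_k}.
\end{equation}
Define $k^*$ by $J_{k^*}\le J<J_{k^*+1}$. We have $Q/M\le J_{k+1}/J_k\le Q$ and $(Q/M)^k\le J_k\le(eQ/M)^k$, so $k^*/M\to R_0$.

\begin{theorem}\label{thm:stair}
Fix $c>0$, $\alpha>1$ and $0<R_0<1-e^{-c}$. Suppose that the sequencing channel has inner codes of size $Q$ with maximal error probability $p=p_M$.
\begin{itemize}
\item[(i)] We have $P_e^*(M)=\pi(k^*)\,e^{O(1+Mp)}$.
\item[(ii)] If $Mp\to0$, then $P_e^*(M)=(1+o(1))\,\pi(k^*)$ along any sequence on which $J/J_{k^*}\to\infty$ and $J_{k^*+1}/J\to\infty$.
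\end{itemize}
Both statements also hold for $\Pbb(M,p)$.
\end{theorem}

Consecutive thresholds near $J$ differ by a factor of order $M^{\alpha-1}$. Thus, as a function of $\log J$, the optimal error probability is asymptotically a staircase. For a discrete memoryless sequencing channel with random coding exponent $E_r$, the condition $Mp\to0$ can be met whenever $\beta E_r(R_{\rm in})>1$.

Both directions of the proof use the bound
\begin{equation}\label{eq:ratio}
\pi(i+1)\le C\pi(i)\qquad\text{for } i\ge R_0M/2.
\end{equation}
To prove it, note that $q_i=\PP(K'=i)$ equals $(M)_i/M^N$ times a Stirling number of the second kind. These numbers are log-concave in $i$ \cite{Lieb}, and hence so is $q_i$. For $i_0=\lfloor R_0M/4\rfloor$, we have $q_{i_0}\ge M^{-i_0}(M)_{i_0}(i_0/M)^N\ge e^{-CM}$. Therefore $q_{i+1}\le q_i(q_i/q_{i_0})^{1/(i-i_0)}\le Cq_i$, which gives \eqref{eq:ratio}.

\subsection{Converse Bound}

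By \eqref{eq:sandwich}, we may assume that there are no sequencing errors. The next lemma gives the lower bound in (ii) with $k=k^*$. With $k=k^*-1$ and \eqref{eq:ratio}, it gives the lower bound in (i). The main difficulty is to show that repeated molecules do not help.

\begin{lemma}
If $k/M\to R_0$ and $\Lambda=J/J_k\to\infty$, then every code has $P_e\ge(1-o(1))\pi(k)$.
\end{lemma}
\begin{proof}
Let $\ell\to\infty$ so slowly that $\ell^3\le\min\{\log\Lambda,\log M\}$. Group the codewords into classes according to their unordered lists of multiplicities. At most $2^s$ classes have $s(A)=s$. Hence the classes of size less than $J4^{-s}/\ell$ together contain at most a fraction $2/\ell$ of the codewords. We condition on the message lying in one of the other classes.

Let $h=\lfloor s/\ell\rfloor=o(M)$. Let $n$ be the number of distinct molecules received, and let $\mathcal F=\{n\le k-h\}$. We proceed in three steps.

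First, $\PP(\mathcal F)\ge(1-o(1))\pi(k)$. This is clear if $h=0$. Otherwise $s\ge\ell$. Given $K'\le k$, we extend the sampled slots to a uniformly random set of $k$ slots. By Lemma~\ref{lem:rep}, this set holds at most $k-h$ distinct molecules with probability at least $1-C/\ell$.

Second, let $H$ count the reads of molecules that are repeated in the codeword. Given $\mathcal F$ and all reads but one, the remaining read is uniform on a set of at least $k-h$ slots. Thus $\EE[H\mid\mathcal F]\le Ns/(k-h)\le Cs$, and so $\PP(H>\ell s\mid\mathcal F)=o(1)$.

Third, condition on the partition of the reads into blocks of equal molecules, with sizes $t_1,\dots,t_n$ and $n\le k-h$. Within the class, this partition is independent of the message. Given a codeword with multiplicities $a_x$, the distinct labels $(x_1,\dots,x_n)$ of the blocks have probability proportional to $\prod_ia_{x_i}^{t_i}$.

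Call $x$ \emph{small} if $1\le a_x\le\log M$. The codeword has $M-s'$ distinct small molecules, where $s'\le s$, and at most $s/\log M$ other distinct molecules. Consider a labeling with $n'$ small labels. Varying these labels while fixing the others gives $(M-s')_{n'}$ labelings. So the given labeling has probability at most $a_*^H/(M-s')_{n'}$, where $a_*=\max\{1,\min\{s,\log M\}\}$. Furthermore,
\begin{equation*}
\frac{(M)_{n'}}{(M-s')_{n'}}=\frac{\binom M{s'}}{\binom{M-n'}{s'}}\le\Big(\frac{eM}{M-k}\Big)^{s},\qquad
\frac{(Q)_n}{(Q)_{n'}}\le Q^{s/\log M}=e^{\alpha s},\qquad
J_{n'}\le J_k\Big(\frac MQ\Big)^h.
\end{equation*}
Hence every labeling with $H\le\ell s$ has probability at most $C^sa_*^{\ell s}J_k(M/Q)^h/(Q)_n$. Each of the $(Q)_n$ labelings is decoded to one message. The conditional probability that $H\le\ell s$ and decoding succeeds is therefore at most
\begin{equation}
\frac{\ell}{\Lambda}\,C^sa_*^{\ell s}\Big(\frac MQ\Big)^h.
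\end{equation}
If $s<\ell$, this is at most $\ell C^\ell\ell^{\ell^2}/\Lambda=o(1)$. If $s\ge\ell$, then $h\ge s/(2\ell)$. The bound is then at most $\ell/\Lambda=o(1)$, because $\log C+\ell\log\log M\le(\alpha-1)\log M/(2\ell)$. Thus decoding fails with probability $1-o(1)$ given $\mathcal F$.
\end{proof}

\subsection{Achievability Bound}

Draw $J$ independent uniformly random $M$-sets, and decode to a codeword containing the most distinct received molecules. The true codeword contains at least $K'-T$ of them. An error thus requires another codeword to contain at least $K'-2T$ of the $K'$ sampled molecules. This event does not involve $V$, so one codebook will serve for all channels. Given $(K',T)$ with $K'\ge2T$, its probability is at most
\begin{equation}\label{eq:union}
J\binom{K'}{2T}\Big/J_{K'-2T}\le(MQ)^{2T}J/J_{K'}.
\end{equation}
Fix an integer $a\ge2$ with $(Q/M)^a\ge(MQ)^2$. If $K'=k^*+aT+j$ with $j\ge1$, then \eqref{eq:union} is at most $(M/Q)^{j-1}J/J_{k^*+1}$. Since $K'$ and $T$ are independent, \eqref{eq:ratio} gives
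\begin{align}
\Pbb(M,p)&\le\EE\Big[\pi(k^*+aT)+\frac{J}{J_{k^*+1}}\sum_{j\ge1}\Big(\frac MQ\Big)^{j-1}\pi(k^*+aT+j)\Big]\\
&\le\pi(k^*)\Big(1+\frac{2CJ}{J_{k^*+1}}\Big)\EE\,C^{aT}.
\end{align}
Finally, $\EE\,C^{aT}\le\exp(C^aNp)$. This completes the proof of Theorem~\ref{thm:stair}.

\subsection{Comparison with Index-Based Codes}

\begin{cor}
In the setting of Theorem~\ref{thm:stair}, let $\delta_M+\eps_M\psi(\delta_M)=R_0$. Then
\begin{equation}\label{eq:cor}
\log P_e^*(M)=-Mf(c,\delta_M)-\tfrac12\log M+O(1+M^{2-\alpha}+Mp).
\end{equation}
If $p=o(1/\log M)$, then every index-based code has
\begin{equation}\label{eq:index}
P_e\ge P_e^*(M)\exp\Big(\frac{\theta\psi(R_0)+o(1)}{\alpha-1}\cdot\frac{M}{\log M}\Big),
\end{equation}
where $\theta>0$ is given by \eqref{eq:mu} with $p=0$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:stair}(i) gives $P_e^*(M)=\Pbb(M,0)e^{O(1+Mp)}$. Hence \eqref{eq:cor} follows from Theorems~\ref{thm:main} and~\ref{thm:E}(iii).

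Now consider an index-based code without sequencing errors. The sequence of sampled groups is independent of the message, and given this sequence, the output takes at most $(Q/M)^{K'}$ values. Thus $P_e\ge(1-M/Q)\pi(R_0M-1)$. Applying \eqref{eq:tilt} and Lemma~\ref{lem:local} with $\eps=p=0$ and $Z\in[-3,-1]$ gives $\pi(R_0M-1)\ge M^{-1/2}e^{-Mf(c,R_0)}/C$. Comparing with \eqref{eq:cor} and using \eqref{eq:expand} gives \eqref{eq:index}.
\end{proof}

For a discrete memoryless sequencing channel and any inner rate below its capacity, $p$ can be taken polynomially small in $M$. Then \eqref{eq:index} applies, and \eqref{eq:cor} determines $\frac1M\log P_e^*(M)$ to every order in $1/\log M$.

\section{Conclusion}

We have found the exact error exponent of black-box concatenated codes for every inner error probability. We have also found the error probability up to a constant factor when $\alpha\ge2$ or $p=O(1/M)$. Two questions are left open. For $1<\alpha<2$ and constant $p$, our bounds differ by a factor $\exp(O(M^{2-\alpha}))$, which comes from chance coincidences among stored and spurious molecules. In addition, Theorem~\ref{thm:stair} does not give the exact constant when $J\asymp J_k$, where the question becomes how evenly a family of $M$-sets can cover the $k$-subsets of $[Q]$. It would also be of interest to attain the gain in \eqref{eq:index} with efficient codes.

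\appendices

\section{Proof of Theorem \ref{thm:E} (Saddle Point)}\label{app:E}

(i) At $\eps=0$, equations \eqref{eq:s1} and \eqref{eq:s3} give $\delta=R_0$, $S=1/(1-R_0)$, the stated formula for $\theta$, and $g(j)=R_0\mu^j/(j!(e^\mu-1))$ for $j\ge1$. Equation \eqref{eq:s2} then becomes the first equation in \eqref{eq:mu}. Its left side increases to infinity with $\mu$, and is less than $c$ at $\mu=c(1-p)$. So there is a unique root, and it exceeds $c(1-p)$. This gives $1-e^{-\mu}>R_0$, and hence $\theta>0$. The left side of \eqref{eq:s4} increases from $0$ to $\infty$ on $[0,1)$, which determines $z$. Substituting into \eqref{eq:E} gives \eqref{eq:fp}.

(ii) To include $p=0$, substitute $z=\varsigma\zeta$ with $\varsigma=p^{1/(1+\theta\eps)}$. Then $\lambda=\varsigma u\zeta^{-\theta\eps}$, and we replace \eqref{eq:s4} by
\begin{equation}\label{eq:s4b}
\sum_{j\ge1}jg(j)\frac{\zeta z^{j-1}}{1-z^j}=u\zeta^{-\theta\eps}.
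\end{equation}
The equations and \eqref{eq:E} are now smooth in all variables other than $p$. They and their derivatives are jointly continuous up to $p=0$, since $\varsigma\log^n p\to0$ for every $n$.

At $\eps=0$, the Jacobian in the unknowns $(-\theta,\log u,\delta,\zeta)$ is block triangular:
\begin{itemize}
\item Equations \eqref{eq:s3} and \eqref{eq:s2} involve only $(-\theta,\log u)$. Their Jacobian is the covariance matrix of $(\mathbf 1\{Y>0\},Y)$ for $Y\sim g$, plus $\operatorname{diag}(0,pu)$, and is positive definite.
\item Equation \eqref{eq:s1} does not involve $\zeta$, and has a non-zero derivative in $\delta$.
\item Equation \eqref{eq:s4b} has a non-zero derivative in $\zeta$.
\end{itemize}
The implicit function theorem, with $p$ as a continuous parameter, and compactness now give the required solution. Its derivatives in $(\eps,R_0)$ of each fixed order are bounded.

For $p>0$, the solution is a stationary point of \eqref{eq:E}. So $dE/d\eps$ equals the partial derivative
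\begin{equation}
\theta\Big(\lambda\log z+\sum_{j\ge1}g(j)\log\frac{1-z^j}{1-\delta}-\gamma\Big),
\end{equation}
and this extends to $p=0$ by continuity. Since $-\delta\log(1-\delta)-\gamma=\psi(\delta)$, we obtain \eqref{eq:expand}.

(iii) For $p=0$, we have $\phi(j)=\phi(1)$ for all $j\ge1$. Equation \eqref{eq:s3} reads $\delta\phi(1)=R_0+\eps\gamma$, that is, $\delta+\eps\psi(\delta)=R_0$. The other equations and \eqref{eq:E} reduce to their versions at $\eps=0$, with $(R_0,\theta)$ replaced by $(\delta,\theta\phi(1))$.

(iv) At $\eps=0$, we have $S=e^{c/2}\,\EE[e^{-\theta\mathbf 1\{Y>0\}}(2\mu/c)^Y]$ for $Y\sim\Poi_{c/2}$. The integrand is not constant, because $\theta>0$. Jensen's inequality and $x\ge1+\log x$ give
\begin{equation*}
\log S>\frac c2+\frac c2\log\frac{2\mu}c-\theta(1-e^{-c/2}),\qquad \lambda=pu\ge\frac c2+\frac c2\log\frac{2pu}{c}.
\end{equation*}
Substituting into \eqref{eq:E} yields $f_p(c,R_0)<b(p)-\theta(R_0-1+e^{-c/2})\le b(p)$.

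\section{Proof of Lemma \ref{lem:local} (Local Estimate)}\label{app:local}

Condition on the indices $i$ with $Y_i\ge3$ and on their values. Since $g(0),g(1),g(2)$ are bounded away from zero, at least $M/C$ indices remain, except with exponentially small probability. Let $n_1$ and $n_2$ count the remaining indices with values $1$ and $2$. This pair has a trinomial law whose cell probabilities are bounded away from zero. By Stirling's formula, each of its values has probability $O(1/M)$, and each value within $O(\sqrt M)$ of the mean has probability $\Omega(1/M)$.

Up to an additive constant, $(U,F)=(n_1+2n_2,\ \phi(1)n_1+\phi(2)n_2)$. With $U$ fixed, increasing $n_2$ by one changes $F$ by $\phi(2)-2\phi(1)=-1+O(\eps)$. Hence between one and five integer pairs satisfy $U=n$ and $F\in[t,t+2]$. This proves the upper bound.

For the lower bound, the conditional means of $U$ and $F$ have variance $O(M)$. With probability at least $\frac12$, both are within $O(\sqrt M)$ of $\EE U$ and $\EE F$. The linear map above has a bounded inverse. So in this case, the pairs in question lie within $O(\sqrt M)$ of the conditional mean of $(n_1,n_2)$, and each has probability $\Omega(1/M)$.

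\begin{thebibliography}{99}
\bibitem{survey} I. Shomorony and R. Heckel, ``Information-theoretic foundations of DNA data storage,'' \emph{Found. Trends Commun. Inf. Theory}, 2022.
\bibitem{LiuRaviv} J. Liu and N. Raviv, ``The capacity of the noisy torn paper channel and the noisy shuffling channel,'' arXiv:2610.19300, 2026.
\bibitem{WM} N. Weinberger and N. Merhav, ``The DNA storage channel: Capacity and error probability bounds,'' \emph{IEEE Trans. Inf. Theory}, 2022.
\bibitem{W} N. Weinberger, ``Error probability bounds for coded-index DNA storage systems,'' \emph{IEEE Trans. Inf. Theory}, 2022.
\bibitem{LS} Y. H. Ling and J. Scarlett, ``Exact error exponents of concatenated codes for DNA storage,'' arXiv:2409.01223, 2024.
\bibitem{LWS} Y. H. Ling, N. Weinberger, and J. Scarlett, ``Error exponents for DNA storage codes with a variable number of reads,'' arXiv:2504.17337, 2025.
\bibitem{TWG} R. Tamir, N. Weinberger, and A. Guill\'en i F\`abregas, ``Concatenated codes for short-molecule DNA storage with sequencing channels of positive zero-undetected-error capacity,'' arXiv:2602.12800, 2026.
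\bibitem{He} X. He, Y. Ding, K. Cai, G. Song, B. Dai, and X. Tang, ``Outer channel of DNA-based data storage: Capacity and efficient coding schemes,'' arXiv:2312.11854, 2023.
\bibitem{Dupraz} E. Dupraz, B. Zhang, O. Boulle, and D. Lavenier, ``Optimizing the coverage depth in coding schemes for DNA data storage,'' arXiv:2611.38816, 2026.
\bibitem{AW} Y. Altu\u{g} and A. B. Wagner, ``Refinement of the random coding bound,'' \emph{IEEE Trans. Inf. Theory}, 2014.
\bibitem{Lenz} A. Lenz, P. H. Siegel, A. Wachter-Zeh, and E. Yaakobi, ``Coding over sets for DNA storage,'' \emph{IEEE Trans. Inf. Theory}, 2020.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, 2010.
\bibitem{CN} I. Csisz\'ar and P. Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, 1988.
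\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, 1963.
\bibitem{Lieb} E. H. Lieb, ``Concavity properties and a generating function for Stirling numbers,'' \emph{J. Combin. Theory}, 1968.
\end{thebibliography}

\end{document}
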